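\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\les}{\lessapprox}

\begin{document}

\title[Sharp Fourier decay in co-dimension two]{Sharp Fourier decay of fractal measures on quadratic surfaces of co-dimension two in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal average decay rate $\beta(\alpha)$ of the Fourier transform of a measure of finite $\alpha$-energy on a three-dimensional quadratic surface in $\R^5$. These surfaces fall into five classes, and $\beta$ was completely known for one of them. We determine it for every $\alpha$ in two more classes, for $\alpha\notin(5/2,7/2)$ in the generic class, and for $\alpha\notin(5/2,4)$ in the last class. In the two remaining intervals we prove upper and lower bounds.
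\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite positive measure on the unit ball of $\R^m$ whose energy $\iint|x-x'|^{-\alpha}d\mu(x)d\mu(x')$ is finite, where $0<\alpha<m$. For a compact surface $\Pi$, let $\beta(\alpha,\Pi)$ be the supremum of the exponents $\beta$ such that
$$\int_\Pi|\widehat\mu(R\xi)|^2\,d\xi\lesssim_\mu R^{-\beta},\qquad R>1,$$
for all such $\mu$. Mattila \cite{M} and Wolff \cite{W1} found this rate for the circle. For the paraboloid it is known when $\alpha\ge m-1$, by Du and Zhang \cite{DZ} and Du \cite{Du}. Barron, Erdo\u{g}an and Harris \cite{BEH} found it for the hyperbolic paraboloids in $\R^3$ and $\R^4$.

We consider the graph $S_\Q$ over $[0,1]^3$ of a pair $\Q=(Q_1,Q_2)$ of real quadratic forms $Q_j(\xi)=\langle A_j\xi,\xi\rangle$. Write $A(y)=y_1A_1+y_2A_2$ and
$$Ef(x,y)=\int e^{2\pi i(x\cdot\xi+y\cdot\Q(\xi))}f(\xi)\,d\xi,\qquad (x,y)\in\R^3\times\R^2 .$$
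A weight $H:\R^5\to[0,1]$ is \emph{$\alpha$-dimensional} if its integral over every ball of radius $r\geq1$ is at most $r^\alpha$. Let $M(R)$ be the best constant in
\begin{equation}\label{weighted}
\int|Ef|^2H\le M(R)\|f\|_2^2
\end{equation}
for $f$ supported in $[0,1]^3$ and $\alpha$-dimensional $H$ supported in $B(0,R)$. Put $\sigma(\alpha)=\limsup_{R\to\infty}\log M(R)/\log R$; this is the number $2s$ of \cite{CMW,CLMP}. By duality (see \cite{BEH,CMW,CLMP}),
\begin{equation}\label{dual}
\beta(\alpha,S_\Q)=\alpha-\sigma(\alpha).
\end{equation}

Two pairs are equivalent if they differ by invertible linear maps of the source and the target. We use the following classification, with the labels of \cite{CMW}.

\begin{theorem}[Guo--Oh \cite{GO}]\label{class}
Suppose that $Q_1,Q_2$ are linearly independent and that $\Q$ is not equivalent to a pair in two variables. Up to equivalence, one of the following holds.
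\begin{itemize}
\item[(a)] $\Q=(\xi_1^2,\xi_2^2+\xi_1\xi_3)$ or $(\xi_1^2,\xi_2\xi_3)$.
\item[(b)] $\Q=(\xi_1^2,\xi_2^2+\xi_3^2)$.
\item[(c)] $\Q=(\xi_1\xi_2,\xi_1\xi_3)$.
\item[(d)] $\Q=(\xi_1\xi_2,\xi_2^2+\xi_1\xi_3)$ or $(\xi_1\xi_2,\xi_1^2\pm\xi_3^2)$.
\item[(e)] The cubic $\det A(y)$ is nonzero and has no repeated factor. This is the Christ--Mockenhaupt condition.
\end{itemize}
\end{theorem}

A line through the origin on which $\Q$ vanishes will be called \emph{flat}. We write (e$_1$) for the pairs in (e) that have a flat line, and (e$_0$) for those that have none.

Cao, Miao and Wang \cite[Theorem 1.2]{CMW} gave lower bounds for $\beta$ in every class. Cao, Li, Miao and Pang \cite[Theorem 1.1]{CLMP} then treated arbitrary co-dimension. Their results contain
\begin{equation}\label{known}
\sigma(\alpha)\le\min\{2,(\alpha-k/2)_+\},
\end{equation}
where $k=1$ in (a), (b) and $k=2$ otherwise. They also describe the ranges where $\sigma=0$ and $\sigma=2$, and this settles (c). For intermediate $\alpha$, the best lower bounds for $\beta$ that we know of come from these two papers:
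\begin{itemize}
\item in (a): $\frac12$ on $[1,\frac32]$, $\frac\alpha3$ on $[\frac32,2]$, and $\frac{2(\alpha-1)}3$ on $[2,4]$;
\item in (b): the same up to $\alpha=\frac95$, and then $\frac{3(\alpha-1)}4$;
\item in (d), (e): $1$ on $[1,2]$ and $\frac\alpha2$ on $[2,4]$, and for (e$_0$) also $\frac{3(\alpha-1)}4$ on $[3,5)$.
\end{itemize}
The bound $\frac{2\alpha-1}3$ also appears in \cite{CMW}, under the hypothesis that no nontrivial combination of $Q_1,Q_2$ vanishes on a plane. By Lemma \ref{alg}(1) below, no pair satisfies this hypothesis.

Our main result is the following.

\begin{theorem}\label{main}
The exact value of $\beta(\alpha,S_\Q)$ is given by the table below, apart from the entries marked $*$.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
\alpha&(0,\frac12]&[\frac12,1]&[1,2]&[2,\frac52]&(\frac52,3]&[3,\frac72)&[\frac72,4)&[4,5)\\ \hline
{\rm(a)}&\alpha&\frac12&\frac\alpha2&\alpha-1&\frac32&\frac\alpha2&\frac\alpha2&\alpha-2\\
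{\rm(b)}&\alpha&\frac12&\frac\alpha2&\alpha-1&*&*&*&\frac{3(\alpha-1)}4\\
{\rm(c)}&\alpha&\alpha&1&1&1&\alpha-2&\alpha-2&\alpha-2\\
{\rm(d)}&\alpha&\alpha&1&\alpha-1&\frac32&\frac\alpha2&\frac\alpha2&\alpha-2\\
{\rm(e_1)}&\alpha&\alpha&1&\alpha-1&*&*&2&\alpha-2\\
{\rm(e_0)}&\alpha&\alpha&1&\alpha-1&*&*&\frac{2\alpha-1}3&\frac{2\alpha-1}3\\ \hline
\end{array}$$
In class {\rm(b)}, for $\frac52<\alpha<4$,
$$\max\Big\{\frac32,\frac{3(\alpha-1)}4\Big\}\le\beta\le\frac{2\alpha+1}4 .$$
In class {\rm(e)}, for $\frac52<\alpha<\frac72$,
$$\max\Big\{\frac32,\frac{2\alpha-1}3\Big\}\le\beta\le\min\Big\{\alpha-1,\ \max\Big\{\frac{\alpha+4}4,\frac{2\alpha+1}4\Big\}\Big\}.$$
\end{theorem}

The earlier lower bounds are strictly improved for $\alpha$ in $(1,4)$ in (a), $(1,3)$ in (b), $(2,3)$ in (d), $(2,4)$ in (e$_1$), and $(2,5)$ in (e$_0$). We have not been able to find the starred entries. Remark \ref{barrier} describes an obstacle.

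The new lower bounds come from the following weighted restriction estimates.

\begin{theorem}\label{main2}
\begin{itemize}
\item[(1)] Outside class {\rm(c)}, $\sigma(\alpha)\le\max\{1,\alpha-\frac32\}$.
\item[(2)] In classes {\rm(a)} and {\rm(b)}, $\sigma(\alpha)\le\frac\alpha2$ for $1\le\alpha\le2$.
\item[(3)] Outside class {\rm(c)}, $\sigma(\alpha)\le\frac\alpha2$ for $\alpha\ge2$.
\item[(4)] The bound $\sigma(\alpha)\le\frac{\alpha+1}3$ holds in {\rm(e$_0$)} for all $\alpha$, and in {\rm(e$_1$)} for $\alpha\le\frac72$.
\end{itemize}
\end{theorem}

The surface measure fails to have the full decay $|y|^{-3/2}$ only near the lines $\det A(y)=0$. An $R\times R/L$ strip around such a line is covered by $O(L)$ discs of radius $R/L$. Hence these directions can be removed by induction on scales whenever the target exponent exceeds $1$. This proves (1).

The same observation lets us run the bilinear argument of Wolff \cite{W2} and Tao \cite{T} under the sole condition $\Q(\xi-\eta)\ne0$, which gives (3). Weighted forms of that argument are due to Erdo\u{g}an \cite{E2} (see also \cite{BEH}), and a version in higher co-dimension is due to Bak, Lee and Lee \cite{BLL}. Part (3) was known for (d) and (e) \cite{CMW}. Part (2) follows the scheme of Erdo\u{g}an's proof \cite{E1} of Wolff's theorem for the circle.

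For (4) we use the method of Du and Zhang \cite{DZ}, which rests on the broad--narrow analysis of Bourgain and Guth \cite{BG}. We use a trilinear estimate that loses a power of $R$, but whose transversality condition is very weak. In particular, the planes on which some $y\cdot\Q$ vanishes, where $\ell^2L^6$ decoupling fails, count as broad. Near a flat line we rescale anisotropically instead of decoupling; compare \cite{GO,CMP}.

\medskip
\noindent\textbf{Outline of paper.} Section 2 collects the tools. Parts (1), (2) and (3) of Theorem \ref{main2} are proved in Sections 3, 4 and 5, and part (4) in Sections 6 and 7. Section 8 contains the examples and the proof of Theorem \ref{main}.

\medskip
\noindent\textbf{Notation.} We write $z=(x,y)$, $H(D)=\int_DH$ and $f_S=f1_S$. The polarization of $\Q$ is $\Q(\xi,\eta)$. The relation $X\les Y$ means $X\lesssim_\epsilon R^\epsilon Y$ for every $\epsilon>0$. Small parameters are denoted by $\kappa$. Implicit constants may depend on $\kappa$, but exponents denoted by $C$ do not.

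A box carrying a function or a kernel is understood to be dilated by $R^\epsilon$, and the resulting errors $O_N(R^{-N})$ are omitted. In each iteration the number of steps is bounded independently of $R$ and $\epsilon$. These dilations, and constant losses at each step, therefore cost a factor $\les1$ in total.

\section{Preliminaries}

\noindent 2.1. \textbf{Pencils of conics.} Let $\mathcal F=\{\Q=0\}\subset\R^3$ and $\mathcal E=\{h\in\R^3:A_1h\times A_2h=0\}$.

\begin{lemma}\label{alg}
{\rm(1)} For some $y\ne0$, the form $y\cdot\Q$ is a product of two real linear forms.

{\rm(2)} Outside class {\rm(c)}, $\det A(y)\not\equiv0$ and there are finitely many flat lines.

{\rm(3)} In class {\rm(e)}, $\mathcal E$ is a union of one or three lines, none of them flat, and
$$|A_1h\times A_2h|\gtrsim|h|\dist(h,\mathcal E),\qquad|\Q(d)|\gtrsim\dist(d,\mathcal F)\quad(|d|=1).$$
For $0\neq e\in\mathcal E$, the set $\{\Q(e,\cdot)=0\}$ is a plane complementary to $e$, which we call an \emph{eigenplane}. On it $\Q$ is equivalent to $(\xi_1^2,\xi_2^2)$ or $(\xi_1^2-\xi_2^2,\xi_1\xi_2)$.
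\end{lemma}

\noindent\textit{Proof.} The middle eigenvalue of $A(y)$ is an odd continuous function on the unit circle. It therefore has a zero, and (1) follows. For (a), (b) and (d), part (2) is read off from the normal forms.

In class (e) the pair is diagonalizable over $\mathbb C$: $\Q=\sum c_i\zeta_i^2$ with pairwise independent $c_i\in\mathbb C^2$. In these coordinates the entries of $A_1h\times A_2h$ are nonzero multiples of $\zeta_2\zeta_3$, $\zeta_1\zeta_3$, $\zeta_1\zeta_2$. So $\mathcal E$ consists of those axes that are real, one for each real factor of $\det A$, and the first inequality holds. No axis is flat. Hence $d\Q$ has rank two on flat lines, which gives the second inequality and the rest of (2). On an eigenplane, the determinant of the pencil has two distinct roots, either real or conjugate. These give the two normal forms. \qed

\medskip
\noindent 2.2. \textbf{Symmetries and the locally constant property.} Translating $Ef$ amounts to modulating $f$. Translating $f$ by $\xi_0$ amounts to the shear $(x,y)\mapsto(x+2A(y)\xi_0,y)$. Thus $M(R)$ changes by at most a constant factor if we enlarge the domain of $f$ boundedly or pass to an equivalent pair. Multiplying a weight by $R^{\alpha-\alpha'}$ shows that
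\begin{equation}\label{lip}
\sigma(\alpha)\le\sigma(\alpha')\le\sigma(\alpha)+\alpha'-\alpha\qquad(\alpha\le\alpha').
\end{equation}
By Plancherel's theorem, $\int|Ef(x,y)|^2dx=\|f\|_2^2$ for each $y$.

Let $D$ be a symmetric convex body, and suppose that $Ef$ has Fourier support in a translate of a bounded dilate of its polar body. Then
\begin{equation}\label{lc}
|Ef|^2\lesssim|Ef|^2*w_D,\qquad w_D(z)=|D|^{-1}(1+\|z\|_D)^{-100}.
\end{equation}
The right side is comparable to a constant on each translate of $D$, and it is an average of functions $|E\tilde f|^2$ with $|\tilde f|=|f|$. So in \eqref{weighted} we may replace $H$ by its average $H*1_D/|D|$.

\medskip
\noindent 2.3. \textbf{Kernels.} Let $T(H,G)$ be the operator on $L^2(\R^5)$ with kernel $H(z)^{1/2}G(z-z')H(z')^{1/2}$. If $G=E\varphi$ with $0\le\varphi\in C_c^\infty$, then $\|T(H,G)\|$ is the supremum of $\int|E(\varphi^{1/2}f)|^2H$ over $\|f\|_2=1$. In particular it is subadditive in $H$.

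\begin{lemma}\label{ker}
{\rm(1)} If $|G|$ is even, then $\|T(H,G)\|\le\sup_z\int|G(z-z')|H(z')dz'$.

{\rm(2)} If $G$ is supported in a symmetric box or strip $D$, then
$$\|T(H,G)\|\lesssim\sup_z\|T(H1_{z+CD},G)\|.$$

{\rm(3)} If $\chi$ is the Fourier transform of a measure of mass $O(1)$, then $\|T(H,\chi G)\|\lesssim\|T(H,G)\|$.
\end{lemma}

\noindent\textit{Proof.} Part (1) is Schur's test. For (2), tile space by translates of $D$; only neighbouring tiles interact. For (3), note that multiplying $G$ by a character conjugates $T$ by a unitary operator. \qed

\medskip
The kernel $E\varphi$ decays rapidly for $|x|\gg1+|y|$. So \eqref{weighted} holds, up to a constant, for weights supported in $\{|y-y_0|\le R\}$.

Suppose now that $f$ is supported in a cube of side $K^{-1}$. Parabolic rescaling turns $\int|Ef|^2H$ into $K^4\int|Eg|^2\tilde H$, with $\|g\|_2=\|f\|_2$ and $\tilde H$ supported in $\{|y|\le R/K^2\}$. The preimage of an $r$-ball is covered by $O(K^2)$ balls of radius $Kr$. Hence $\tilde H(B(z,r))\lesssim K^{\alpha-5}r^\alpha$ for $r\ge1$. After averaging $\tilde H$ over unit balls we obtain
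\begin{equation}\label{resc}
\int|Ef|^2H\lesssim K^{\alpha-1}M(R/K^2)\|f\|_2^2 .
\end{equation}

\medskip
\noindent 2.4. \textbf{Wave packets.} Let $g$ be supported within $O(1/J)$ of $\xi_0$, and let $r\ge J$ and $|y-y_0|\lesssim Jr$. Then $Eg(\cdot,y)$ is the convolution of $Eg(\cdot,y_0)$ with an $L^2$-bounded kernel that is concentrated in $\{|x+2A(y-y_0)\xi_0|\lesssim r\}$. Consequently
\begin{equation}\label{speed}
\int_{|x-x_0|\le r}|Eg(x,y)|^2dx\lesssim\int_{|x-x_0-2A(y-y_0)\xi_0|\lesssim r}|Eg(x,y_0)|^2dx .
\end{equation}

We also use the standard decomposition $f=\sum_Tf_T$ at scale $R$; see \cite{BLL}. With $r=R^{1/2}$, each $f_T$ is supported within $O(1/r)$ of a point $\xi_T\in r^{-1}\mathbb Z^3$. On $B(0,R)$, the function $Ef_T$ is negligible off the plate
$$T=\{|x+2A(y)\xi_T-x_T|\lesssim r\},\qquad x_T\in r\mathbb Z^3 .$$
Moreover $|Ef_T|\lesssim R^{-3/4}\|f_T\|_2$ and $\sum\|f_T\|_2^2\lesssim\|f\|_2^2$, and the $f_T$ are almost orthogonal.

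\medskip
\noindent 2.5. \textbf{Decoupling.} The following is contained in \cite{BD} and in \cite[Theorem 1.1]{GOZZK}, with $q=2$ and $p=6$.

\begin{theorem}\label{dec}
Let $\Pi$ be the graph of $\xi_1^2$, of $(\xi_1^2,\xi_2^2)$, or of $(\xi_1^2-\xi_2^2,\xi_1\xi_2)$. Suppose that $F_\tau$ has Fourier support within $O(K^{-2})$ of the part of $\Pi$ over the $K^{-1}$-cube $\tau$. Then
$$\Big\|\sum_\tau F_\tau\Big\|_6\lesssim_\epsilon K^\epsilon\Big(\sum_\tau\|F_\tau\|_6^2\Big)^{1/2}.$$
\end{theorem}

By Fubini's theorem and Minkowski's inequality, the $F_\tau$ may depend on further variables whose frequencies are unrestricted.

\section{Removing the degenerate normal directions}

We prove Theorem \ref{main2}(1). Let $G=E\varphi$, where $\varphi\ge1$ on $[0,1]^3$, and let $L=R^\kappa$. Let $\ell_1,\dots,\ell_k$ be the real linear factors of $\det A(y)$. Fix a bump function $\psi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and set
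$$\chi(y)=1-\prod_i\big(1-\psi(L\ell_i(y)/R)\big).$$

Then $\chi$ is a sum of $O(1)$ terms. Each term is the Fourier transform of a measure of mass $O(1)$ and is supported in a strip of width $O(R/L)$. The part of such a strip in $\{|y|\le R\}$ is covered by $O(L)$ discs of radius $R/L$. Lemma \ref{ker}(2),(3) and subadditivity give $\|T(H,\chi G)\|\lesssim LM(R/L)$.

On the support of $1-\chi$ we have $|G|\lesssim|\det A(y)|^{-1/2}\lesssim(L/R)^{3/2}$. By Lemma \ref{ker}(1),
$$M(R)\lesssim LM(R/L)+L^{3/2}R^{\alpha-3/2}.$$
Hence $\sigma\le\max\{\sigma-\kappa(\sigma-1),\ \alpha-\frac32+\frac32\kappa\}$ for all small $\kappa>0$. This is impossible if $\sigma>\max\{1,\alpha-\frac32\}$. \qed

\section{The classes (a) and (b) in low dimensions}

We prove Theorem \ref{main2}(2). Here $Q_1=\xi_1^2$ and $1\le\alpha\le2$. For $R^{-1/2}\le\delta\le1$, let $M_\delta$ be the best constant in \eqref{weighted} when $\xi_1$ is confined to an interval $I$ of length $\delta$ and $H$ is supported in $\{|y|\le R\}$. Let $M'_\delta$ be the best constant when $H$ is also supported in $\{|y_2|\le\delta R\}$. After a shear, $I$ is centred at $0$. For an interval $J$ with centre $c_J$, put
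$$G_J=E\big[\psi((\xi_1-c_J)/|J|)\psi(\xi_2)\psi(\xi_3)\big].$$

\medskip
\noindent\textbf{Step 1: $M_\delta\les M'_\delta+R^{\alpha/2}$.} By Lemma \ref{ker}, the kernel $\psi(y_2/\delta R)G_I$ contributes $O(M'_\delta)$. Split the rest dyadically into regions $|y_2|\sim s$, $|y|\sim t$, where $R^{1/2}\le\delta R\lesssim s\lesssim t\lesssim R$. In such a region $G_I$ is negligible unless $|x|\les s$, and
$$|G_I|\lesssim(st)^{-1/2}.$$
When $Q_2$ does not involve $\xi_1$, this is stationary phase for a product. When $Q_2=\xi_2^2+\xi_1\xi_3$, the $\xi_2$ integral is $O(s^{-1/2})$. If $|y_1|\sim t$, van der Corput's lemma in $\xi_1$ gives a further factor $t^{-1/2}$. Otherwise $t\sim s$, and we integrate in $\xi_3$ and use $\int|\widehat\psi(x_3+y_2\xi_1)|d\xi_1\lesssim s^{-1}$.

Lemma \ref{ker}(1) now bounds the contribution of the region by
$$(st)^{-1/2}\,(t/s)\,s^\alpha\lesssim R^{1/2}s^{\alpha-3/2}\lesssim R^{\alpha/2},$$
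because $R^{1/2}\lesssim s\lesssim R$ and $\alpha\le2$.

\medskip
\noindent\textbf{Step 2.} Let $K=R^\kappa$. We claim that
$$M'_\delta\les M_{\delta/K}+K^CR^{\alpha/2},$$
where the first term is absent if $\delta\le KR^{-1/2}$.

For $|y_1|\lesssim R$ and $|y_2|\lesssim\delta R$, the kernel $G_I$ is negligible unless $|x|\les\delta R$. By Lemma \ref{ker}(2) we may therefore assume that $H(\R^5)\les\delta^{-1}(\delta R)^\alpha$. If $\delta\le KR^{-1/2}$, the claim follows from $|Ef|^2\lesssim\delta\|f\|_2^2$.

Otherwise, split $I$ into intervals $J$ of length $\delta_1=\delta/K$ and expand $|Ef|^2$. The pairs $J,J'$ at distance at most $100\delta_1$ contribute $O(M_{\delta_1})$. For any other pair, the squared Hilbert--Schmidt norm of the form $\int Ef_J\,\overline{Ef_{J'}}\,H$ is at most
\begin{equation}\label{HS}
\iint H(z)H(z')\,|G_JG_{J'}|(z-z')\,dz\,dz' .
\end{equation}

If $Q_2$ does not involve $\xi_1$, then $|G_J|\lesssim\delta_1(1+|y_2|)^{-1}$. If $Q_2=\xi_2^2+\xi_1\xi_3$, the $\xi_3$ integral forces $|x_3+y_2\xi_1|\les1$ at a point near $J$ and at a point near $J'$, so $|y_2|\les\delta_1^{-1}$. In both cases the $\xi_1$ integral forces $|x_1+2y_1\xi_1|\les\delta_1^{-1}$ at two such points, so $|y_1|\les\delta_1^{-2}$. Thus
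$$|G_JG_{J'}|\les\delta_1^2(1+\delta_1|y_2|)^{-2},$$
and the product is negligible unless $|y_1|\les\delta_1^{-2}$ and $|x|\les K\delta_1^{-1}+|y_2|$. The inner integral in \eqref{HS} is therefore
$$\les K^C\sup_{s\ge1/\delta}s^{-2}\big(1+\delta^{-2}s^{-1}\big)s^\alpha\lesssim K^C\delta^{1-\alpha}.$$
So \eqref{HS} is $\les K^CR^\alpha$, which proves the claim.

Alternating the two steps $O(1/\kappa)$ times gives $M_1\les R^{\alpha/2+C\kappa}$. \qed

\section{A bilinear estimate away from the flat lines}

In this section $\Q$ is not in class (c). Put $Z=\{y:\det A(y)=0\}$, which is a union of at most three lines.

\begin{lemma}\label{bil}
Let $c>0$ be a small constant and $1\le L\le R^c$. Suppose that $\lambda=|\Q(\xi^2-\xi^1)|\ge1/L$ and that $f_i$ is supported within $c\lambda$ of $\xi^i$. Then, for $\alpha$-dimensional $H$ supported in $B(0,R)$,
$$\int|Ef_1||Ef_2|H\les\Big(\big(LM(R/L)M(R)\big)^{1/2}+L^CR^{\alpha/2}\Big)\|f_1\|_2\|f_2\|_2 .$$
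\end{lemma}

\noindent\textit{Proof.} Let $r=R^{1/2}$. By dyadic pigeonholing and normalization, we may assume the following.
\begin{itemize}
\item $f_i=\sum_{T\in\TT_i}f_T$ with $\|f_T\|_2\sim1$.
\item The integral is taken over a family $\mathcal D$ of $r$-cubes $\Delta$, each of which meets $\sim\mu$ plates of $\TT_2$.
\item Each plate of $\TT_1$ meets $\sim k$ cubes of $\mathcal D$.
\end{itemize}

Group the $r$-cubes into cubes $B$ of side $\sim R/L$. A plate meets $O(L^2)$ of these. So for each $T\in\TT_1$ we can choose a cube $B_T$ containing $\gtrsim k/L^2$ cubes of $\mathcal D$ that meet $T$. Write $T\sim B$ if $T$ meets $B$ and the $y$-components of the centres of $B$ and $B_T$ differ by a vector within $C_0R/L$ of $Z$. Here $C_0$ is a large constant. Each $T$ is related to $O(L)$ cubes $B$.

On $B$, split $f_1=f_1^{\sim B}+f_1^{\not\sim B}$ accordingly. By the Cauchy--Schwarz inequality and orthogonality,
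$$\sum_B\int_B|Ef_1^{\sim B}||Ef_2|H\les\big(M(R/L)\,L\,\#\TT_1\big)^{1/2}\big(M(R)\,\#\TT_2\big)^{1/2}.$$
Since $\|H\|_2^2\le R^\alpha$, it remains to prove that
\begin{equation}\label{L4}
\sum_B\ \sum_{\Delta\in\mathcal D,\ \Delta\subset B}\int_\Delta|Ef_1^{\not\sim B}Ef_2|^2\les L^C\,\#\TT_1\,\#\TT_2 .
\end{equation}

Fix $\Delta\subset B$. Majorize $1_\Delta$ by a function with Fourier support in $B(0,1/r)$, and expand the square. A quadruple of plates $T_1,T_1'\not\sim B$ and $T_2,T_2'$ meeting $\Delta$ contributes $O(r^5R^{-3})=O(1/r)$. It contributes nothing unless its frequencies satisfy
$$\xi_1+\xi_2=\xi_1'+\xi_2'+O(1/r),\qquad\Q(\xi_1)+\Q(\xi_2)=\Q(\xi_1')+\Q(\xi_2')+O(1/r).$$
The first relation leaves $\les1$ choices for $T_2$. Choose $j$ with $|Q_j(\xi^2-\xi^1)|\ge\lambda/2$, and put $v=A_j(\xi_2'-\xi_1)$. The two relations imply
\begin{equation}\label{plane}
|\langle v,\xi_1'-\xi_1\rangle|\lesssim1/r .
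\end{equation}
Let $n$ be the largest number of plates $T_1'\not\sim B$ meeting $\Delta$ and satisfying \eqref{plane}, over all choices of $\Delta,T_1,T_2'$. There are $\lesssim k\#\TT_1$ pairs $(\Delta,T_1)$. So the left side of \eqref{L4} is $\les r^{-1}k\mu n\,\#\TT_1$, and it suffices to show that
\begin{equation}\label{count}
k\mu n\les L^Cr\,\#\TT_2 .
\end{equation}

Fix $\Delta,T_1,T_2'$ attaining $n$. We count the triples $(T_1',\Delta',T)$ in which $T_1'$ is one of the $n$ plates, $\Delta'\in\mathcal D$ lies in $B_{T_1'}$ and meets $T_1'$, and $T\in\TT_2$ meets $\Delta'$. There are $\gtrsim nk\mu/L^2$ of them.

Now fix $T$, with frequency $\eta$. Let $(x,y)$ be the centre of $\Delta'$ minus the centre of $\Delta$. Because $T_1'\not\sim B$, we have $\dist(y,Z)\gtrsim R/L$, and hence $\|A(y)^{-1}\|\lesssim L^3/R$. The incidences give
$$|x+2A(y)\xi_1'|\les r,\qquad|x+2A(y)\eta-x_0|\les r,$$
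where $x_0$ depends only on $T$ and $\Delta$, and $|x_0|\lesssim R$. By the first inequality, $\Delta'$ determines $T_1'$ up to $\les L^C$ choices. Subtracting the two inequalities and using \eqref{plane}, we find that
$$|g(y)-g_0|\les L^C/r,\qquad\text{where }\ g(y)=\tfrac12\langle v,A(y)^{-1}x_0\rangle,\quad g_0=\langle v,\eta-\xi_1\rangle .$$
This persists when $y$ moves by $O(r)$, since $|\nabla g|\lesssim L^6/R$ there.

We have $g_0=Q_j(\xi^2-\xi^1)+O(c\lambda)$, so $|g_0|\gtrsim1/L$. The function $g$ is homogeneous of degree $-1$. Hence on each ray the admissible $y$ lie in an interval of length $\les L^CR/r$. They fill an area $\les L^Cr^3$, and so there are $\les L^Cr$ choices for $\Delta'$ along $T$. Summing over $T$ proves \eqref{count}. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{main2}(3).} Split the unit cube into $K^{-1}$-cubes $\tau$. At a point $z$, let $\tau_1$ maximize $|Ef_\tau(z)|$. Call $\tau$ significant if $|Ef_\tau(z)|\ge K^{-4}|Ef_{\tau_1}(z)|$.

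If every significant cube lies within $O(1/K)$ of $\tau_1+\mathcal F$, there are $O(K)$ of them, and $|Ef(z)|^2\lesssim K\sum_\tau|Ef_\tau(z)|^2$. Otherwise some significant $\tau_2$ satisfies $\dist(\tau_2-\tau_1,\mathcal F)\ge1/K$, and $|Ef(z)|^2\lesssim K^C|Ef_{\tau_1}(z)||Ef_{\tau_2}(z)|$. By the \L{}ojasiewicz inequality, $|\Q|\gtrsim K^{-C}$ on $\tau_2-\tau_1$. After subdividing both cubes into $K^{O(1)}$ pieces, Lemma \ref{bil} applies, provided that $L\ge K^C$. Together with \eqref{resc}, this gives
$$M(R)\les K^\alpha M(R/K^2)+K^C\big(LM(R/L)M(R)\big)^{1/2}+L^CR^{\alpha/2}.$$
With $L=R^\kappa$ and $K=R^{\kappa^2}$ we get
$$\sigma\le\max\Big\{\sigma-\kappa^2(2\sigma-\alpha),\ \ \sigma+C\kappa^2-\frac\kappa2(\sigma-1),\ \ \frac\alpha2+C\kappa\Big\}.$$
For small $\kappa$ this is impossible if $\sigma>\alpha/2\ge1$. \qed

\section{The Du--Zhang method with a trilinear estimate}

In this section and the next, $\Q$ is in class (e). For each flat line, Lemma \ref{alg}(3) provides coordinates $\xi=(u,w)\in\R^2\times\R$ in which that line is the $w$-axis and, after a linear change of the target,
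$$\Q=wu+\mathbf q(u),\qquad\mathbf q:\R^2\to\R^2\ \text{quadratic}.$$

A \emph{cap} of type $(\eta,\delta)$, where $\eta\le\delta\le1$, is a cube of side $\delta$ if $\eta=\delta$. If $\eta<\delta$, it is a box of dimensions $\eta\times\eta\times\delta$ in one of these coordinate systems. For a cap $P$ with centre $\xi_P$, write $x+2A(y)\xi_P=(\tilde x_u,\tilde x_w)$ in the dual coordinates, and define
$$P^*(t)=\{|y|\le t,\ |\tilde x_u|\le\delta t,\ |\tilde x_w|\le\eta t\},\qquad P^\circ=P^*\big(1/(\eta\delta)\big).$$
For a measure $\nu$, put $\nu[D]=\sup_z\nu(z+D)$.

\begin{proposition}\label{key}
Let $0\le H\le1$ be supported in $\{|y|\lesssim R\}$, and let $\nu=H^{3/2}dz$. Let $f$ be supported in a subset $S$ of the unit cube. Then $\int|Ef|^2H\les W^{1/3}\|f\|_2^2$, where
$$W=\sup_P\ \eta^3\delta R\ \nu[P^*(R)]\ \nu[P^\circ],$$
and $P$ runs over the caps that meet $S$ and satisfy $\eta\delta R\ge1$.
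\end{proposition}

Suppose that $H$ is $\alpha$-dimensional. The set $P^*(t)$ is covered by $O(\delta^{-2})$ balls of radius $\delta t$. So the quantity under the supremum is at most a constant times
\begin{equation}\label{mass}
\eta^3\delta R\cdot\delta^{-2}(\delta R)^\alpha\cdot\delta^{-2}\eta^{-\alpha}=(\delta/\eta)^{\alpha-3}R^{\alpha+1}.
\end{equation}
This proves Theorem \ref{main2}(4) for (e$_0$), where all caps are cubes, and for (e$_1$) when $\alpha\le3$.

To prove the proposition, fix $\kappa>0$ and set $J=R^\kappa$, $K=R^{\kappa^2}$, $L=R^{\kappa^3}$. We only need caps for which $\rho=\eta/\delta$ is a power of $1/L$. Rescaling such a cap to unit size replaces $\Q$ by
$$\Q^\rho=wu+\rho\,\mathbf q(u),$$
where $\Q^1$ means $\Q$. It maps $P^*(t)$ to a ball of radius $\sim\eta\delta t$. In the next two lemmas, $A_i$ and $E$ refer to $\Q^\rho$. All constants are uniform in $\rho$.

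Call $(\xi^1,\xi^2,\xi^3)$ \emph{transverse} if, with $h=\xi^2-\xi^1$ and $h'=\xi^3-\xi^1$,
$$|\det(A_1h,A_2h,A_ih')|\ge K^{-4}\quad\text{for $i=1$ or $i=2$}.$$
The next estimate is of the type proved in \cite{BCT,BBFL}. We give a proof in the manner of \cite{G1}, because we need uniformity.

\begin{lemma}\label{tri}
Let $g_1,g_2,g_3$ be supported in $K^{-5}$-cubes whose centres are transverse. Let $H'$ be supported in $\{|y|\lesssim R'\}$, where $1\le R'\le R$, and let $\nu'=H'^{3/2}dz$. Then, summing over a tiling by $K^2$-cubes $B$,
$$\sum_BH'(B)\prod_l\sup_B|Eg_l|^{2/3}\lesssim R^{C\kappa}\big(R'\,\nu'[B(0,R')]\,\nu'[B(0,1)]\big)^{1/3}\prod_l\|g_l\|_2^{2/3}.$$
\end{lemma}

\noindent\textit{Proof.} At the cost of a factor $J^C$, assume that $g_l$ is supported within $1/J$ of a point $\xi^l$. The determinant for these points is $\gtrsim K^{-4}$. For a cube $D$ of side $r$, put $e_l(D)=r^{-2}\int_D|Eg_l|^2$. We claim that if $r\ge J$ and $D'$ has side $Jr$, then
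\begin{equation}\label{inflate}
\sum_{D\subset D'}\prod_le_l(D)^{1/2}\les K^CJ^{1/2}\prod_le_l(D')^{1/2}.
\end{equation}

Apply \eqref{speed} with a value of $y_0$ at which $\int|Eg_l(x,y_0)|^2dx$, taken over the slice of $D'$, is at most its average. This gives functions $F_l\geq 0$ on $\R^3$ such that
$$e_l(D)\les F_l(\pi_lz)\quad(z\in D),\qquad\int F_l\les r^3e_l(D'),$$
where $\pi_l(x,y)=x+2A(y)\xi^l$.

Let $N_l=\ker\pi_l$. Transversality says that $\R^5=N_1\oplus N_2\oplus\ell$ for some line $\ell\subset N_3$, with Jacobian $\gtrsim K^{-C}$. The functions $F_1\circ\pi_1$, $F_2\circ\pi_2$ and $F_3\circ\pi_3$ are constant along $N_1$, $N_2$ and $\ell$, respectively. The integral of $F_3\circ\pi_3$ over a ball of radius $K^CJr$ in a translate of $N_1\oplus N_2$ is $\lesssim K^CJr\int F_3$. The Loomis--Whitney inequality for three factors now gives
$$r^{-5}\int_{D'}\prod_l(F_l\circ\pi_l)^{1/2}\lesssim K^Cr^{-5}(Jr)^{1/2}\prod_l\Big(\int F_l\Big)^{1/2}.$$
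This proves \eqref{inflate}.

Start from $r=J$, using \eqref{lc} to control the suprema. Iterate \eqref{inflate} at most $1/\kappa$ times, until the cube $D$ has side between $R'$ and $JR'$. Since $K^{C/\kappa}=R^{C\kappa}$, we get
$$\sum_{B\subset D}\prod_l\sup_B|Eg_l|\lesssim R^{C\kappa}R'^{1/2}\prod_le_l(D)^{1/2}.$$
Also $H'(B)^3\le|B|\,\nu'(B)^2$, so
$$\sum_{B\subset D}H'(B)^3\lesssim J^C\nu'[B(0,R')]\,\nu'[B(0,1)].$$
Apply H\"older's inequality in $B$, and then in $D$. The lemma follows, because $\sum_De_l(D)\les\|g_l\|_2^2$ by Plancherel's theorem, the sum being over the cubes that meet the support of $H'$. \qed

\medskip
The \emph{thin subcaps} of a cap of type $(\eta,\delta)$ are defined as follows. If $\rho=1$, they are the subcaps of type $(\delta/L,\delta)$ along any flat line. If $\rho\le1/L$, they are the subcaps of types $(\eta/L,\delta)$ and $(\eta,\delta/L)$ in the same coordinates.

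\begin{lemma}\label{narrow}
Let $\Sigma$ be a subset of the rescaled cap that contains no transverse triple. Then one of the following holds.
\begin{itemize}
\item[(i)] $\Sigma$ is covered by $O(1)$ thin subcaps.
\item[(ii)] $\Sigma$ lies within $O(1/K)$ of at most three lines, whose unit directions $d$ satisfy $|\Q^\rho(d)|\ge L^{-2}$.
\item[(iii)] $\rho=1$, and $\Sigma$ lies within $O(1/K)$ of a translate of an eigenplane.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} Translate so that $0\in\Sigma$. Suppose that $h\in\Sigma$ and that $a$ is the unit vector along $A_1h\times A_2h\neq0$. Then
\begin{equation}\label{nar}
|\langle A_ia,h'\rangle|\le K^{-4}|A_1h\times A_2h|^{-1}\qquad(h'\in\Sigma,\ i=1,2).
\end{equation}

Let $\rho=1$; we use Lemma \ref{alg}(3) throughout. If $\Sigma$ lies within $1/K$ of $\mathcal E$, then (ii) holds. Otherwise choose $h$ so that the right side of \eqref{nar} is $O(K^{-2})$. If $a$ is within $1/K$ of $\mathcal E$, then (iii) holds. If it is not, then $|A_1a\times A_2a|\gtrsim1/K$, and \eqref{nar} puts $\Sigma$ within $O(1/K)$ of a line. Let $d$ be its direction. Either (ii) holds, or $d$ is within $O(L^{-2})$ of a flat line and (i) holds.

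Let $\rho\le1/L$, and let $C_0$ be a large constant. If $|w|\le C_0/L$ on $\Sigma$, then (i) holds. Otherwise choose $h=(u,w)\in\Sigma$ with $|w|>C_0/L$. We have $2A_ih=(we_i+O(\rho),u_i)$, where $e_1,e_2$ is the standard basis of $\R^2$. So $A_1h\times A_2h$ has last entry $\sim w^2$ and length $O(|w|)$. Hence the last entry of $a$ has size $\gtrsim C_0/L$. The same computation applied to $a$ gives $|A_1a\times A_2a|\gtrsim L^{-2}$.

By \eqref{nar}, $\Sigma$ lies within $1/K$ of a line. If (ii) fails, its direction $d=(u,w)$ satisfies $|w||u|\le L^{-2}+C|u|^2/L$. Then $|u|\le1/L$ or $|w|\lesssim1/L$, and (i) holds. \qed

\medskip
\noindent\textit{Proof of Proposition \ref{key}.} Call a weight $H'\geq0$ supported in $\{|y|\lesssim R\}$ \emph{$P$-controlled} if $\nu'=H'^{3/2}dz$ satisfies $\nu'[D]\le\nu[D]$ for every symmetric convex body $D\supset KP^\circ$. Let $\Lambda(P)$ be the supremum of $\int|Ef|^2H'$ over these weights and over $f$ supported in $S\cap P$ with $\|f\|_2=1$. We show that if $R'=\eta\delta R>K^3$, then
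\begin{equation}\label{rec}
\Lambda(P)\les R^{C\kappa}W^{1/3}+\max_{P'}\Lambda(P')+L^C\max_{P''}\Lambda(P'').
\end{equation}
Here $P'$ runs over the thin subcaps, and $P''$ over the subcaps of type $(\eta/K,\delta/K)$.

Rescale $P$ to unit size, and call the new function $g$. Split it into pieces $g_\theta$ on $K^{-5}$-cubes. Assign each $\theta$ to one subcap of each kind. For a $K^2$-cube $B$, call $\theta$ significant if $\sup_B|Eg_\theta|\ge K^{-100}\sup_B|Eg|$.

A sum of insignificant pieces is $O(K^{-85}\sup_B|Eg|)$ on $B$. By \eqref{lc}, for $z\in B$ the quantity $\sup_B|Eg|^2$ is at most $O(K^{10})$ times a fixed average of translates of $|Eg|^2$, evaluated at $z$. So such sums contribute $O(K^{-100}\Lambda(P))$ in total, and can be absorbed on the left of \eqref{rec}.

\medskip
\noindent\textbf{Broad case.} Consider the cubes $B$ for which the centres of three significant $\theta$ are transverse. We apply Lemma \ref{tri} to each of the $K^{O(1)}$ triples. Undoing the rescaling multiplies the integral by $|P||P^\circ|$ and each mass by $|P^\circ|^{-1}$. Since $|P|\sim\eta^2\delta$ and $|P^\circ|\sim\eta^{-4}\delta^{-3}$, we have $|P|^3|P^\circ|R'\sim\eta^3\delta R$. The weight is $P$-controlled, so these cubes contribute $\lesssim R^{C\kappa}W^{1/3}$.

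\medskip
\noindent\textbf{Narrow case.} For the other cubes $B$, apply Lemma \ref{narrow} to the centres of the significant $\theta$. In case (i), $|Eg|^2\lesssim\sum_{P'}|Eg_{P'}|^2$ on $B$, up to the absorbed error. Since $P^\circ\subset CP'^\circ$, the weight is a constant multiple of a $P'$-controlled one. This gives the second term of \eqref{rec}.

In cases (ii) and (iii), let $\mathcal T$ be the set of $K^{-1}$-cubes $\tau$ that contain a significant $\theta$. Then
\begin{equation}\label{locdec}
\Big\|\sum_{\tau\in\mathcal T}Eg_\tau\Big\|_{L^6(B)}^2\les L^C\sum_\tau\|Eg_\tau\|_{L^6(B)}^2 .
\end{equation}
Indeed, translate the line or plane to the origin. In case (iii), write $\xi=\xi'+se$ with $\xi'$ in the eigenplane. Then $\Q(\xi)=\Q(\xi')+O(K^{-2})$, and Theorem \ref{dec} applies. In case (ii), treat each line separately. Choose $i$ with $|Q^\rho_i(d)|\gtrsim L^{-2}$, and write $\xi=sd+\xi'$ with $\langle A_id,\xi'\rangle=0$. Then $|\xi'|\lesssim L^2/K$ and $Q_i^\rho(\xi)=Q_i^\rho(d)s^2+O(L^4K^{-2})$. Decoupling for the parabola gives arcs of length $L^3/K$, and the Cauchy--Schwarz inequality completes the proof of \eqref{locdec}.

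By H\"older's inequality and \eqref{locdec},
$$\int_B\Big|\sum_{\tau\in\mathcal T}Eg_\tau\Big|^2H'\les L^C\sum_\tau\int|Eg_\tau|^2H_{\tau,B},\qquad H_{\tau,B}=\nu'(B)^{2/3}\,\frac{|Eg_\tau|^41_B}{\|Eg_\tau\|_{L^6(B)}^4}.$$
Here $\int H_{\tau,B}^{3/2}=\nu'(B)$. Thus the $3/2$ power of $H_\tau=\sum_BH_{\tau,B}$ is dominated by a redistribution of $\nu'$ inside the cubes $B$. If $P''$ is the cap corresponding to $\tau$, then each $B$ lies in a translate of $CKP''^\circ$, and $P^\circ\subset CP''^\circ$. Therefore $H_\tau$ is at most $\les1$ times a $P''$-controlled weight. This proves \eqref{rec}.

\medskip
Iterate \eqref{rec}, starting from the unit cube, until $1\le R'\le K^3$. At that point Plancherel's theorem and \eqref{lc} bound the rescaled integral by $K^C\nu'[B(0,1)]^{2/3}$, so $\Lambda(P)\lesssim K^CW^{1/3}$. There are at most $\kappa^{-3}$ steps, and at most $\kappa^{-2}$ of them lose a factor $L^C$. The total loss is $\les R^{C\kappa}$, and $\kappa$ is arbitrary. \qed

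\section{Surfaces containing lines}

We finish the proof of Theorem \ref{main2}(4). Let $\Q$ be in (e$_1$) and $3\le\alpha\le\frac72$. The loss in \eqref{mass} occurs when $H$ concentrates on thin slabs. We show that this cannot happen for many separated frequencies at the same time. The use of many caps in the definition of broadness is borrowed from Guth \cite{G2}.

Let $b_1,\dots,b_m$ span the flat lines, and let $u_i(\xi)$ be the corresponding $u$-coordinates. An \emph{$(i,\xi,r,t)$-slab} is the intersection of an $r$-ball with the $t$-neighbourhood of a hyperplane normal to $(b_i,2\Q(b_i,\xi))$. For fixed $i$, the normals given by $\xi$ and $\xi'$ make an angle $\gtrsim|u_i(\xi)-u_i(\xi')|$. Fix $\kappa>0$ and an integer $N\sim\kappa^{-2}$ with a large implicit constant.

\begin{lemma}\label{split}
Let $S_1,\dots,S_N$ be subsets of the unit cube such that $\dist(u_i(S_j),u_i(S_{j'}))\ge\vartheta$ for all $i$ and all $j\ne j'$. Every $\alpha$-dimensional weight can be written as a sum $\sum_jH_j$ of nonnegative weights such that
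$$H_j(V)\lesssim R^{C\kappa}r^\alpha\Big(\frac t{r\vartheta}\Big)^{\frac{\alpha-3}2}$$
for every $(i,\xi,r,t)$-slab $V$ with $\xi\in S_j$ and $1\le t\le r\le R$.
\end{lemma}

\noindent\textit{Proof.} It is enough to treat $r$ and $t$ that are powers of $R^\kappa$. Fix $(i,r,t)$ and put $\omega=(t/r\vartheta)^{(\alpha-3)/2}$. Call a slab with $\xi\in S_j$ a $j$-slab. If $j\ne j'$, the intersection of a $j$-slab and a $j'$-slab has mass $O(r^\alpha\omega^2)$. This is trivial if $t/\vartheta\ge r$. Otherwise the intersection is covered by $O((r\vartheta/t)^3)$ balls of radius $t/\vartheta$.

Tile space by $r$-cubes. In each cube and for each $j$, select $j$-slabs one at a time, as long as some $j$-slab contains mass greater than $r^\alpha\omega$ in the part of the cube not yet covered by the selected $j$-slabs. At most $O(1/\omega)$ are selected. Intersect them with their cubes, and let $U_j$ be the union over all cubes.

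A $j$-slab has mass $O(r^\alpha\omega)$ outside $U_j$. For $j'\ne j$, it has mass $O(\omega^{-1}r^\alpha\omega^2)=O(r^\alpha\omega)$ inside $U_{j'}$. Say that $j$ is \emph{bad} at $z$ if $j$ is the least index with $z\in U_j$. Then the points at which $j$ is not bad have mass $O(r^\alpha\omega)$ in every $j$-slab.

Each point has at most one bad index for each $(i,r,t)$, and there are fewer than $N$ such triples. So at every point some index is never bad. Let $H_j$ be the restriction of $H$ to the points where $j$ is the first such index. \qed

\medskip
Let $K\sim R^{\kappa^3}$ be dyadic. An \emph{$i$-tube} of width $\eta$ is the preimage under $u_i$ of a dyadic square of side $\eta$. A \emph{piece} is an intersection $S=T_1\cap\dots\cap T_m$, where $T_i$ is an $i$-tube whose width $\eta_i$ is a power of $1/K$. Its $K^{2m}$ children are obtained by dividing all the widths by $K$. Two children are \emph{separated} if, for every $i$, their $i$-tubes are neither equal nor adjacent.

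Call a child $S'$ significant at $z$ if $|Ef_{S'}(z)|\ge\frac12K^{-2m}|Ef_S(z)|$. If there are $N$ pairwise separated significant children $S_j$, then $|Ef_S(z)|\lesssim K^{2m}\min_j|Ef_{S_j}(z)|$. If not, a maximal separated family shows that all significant children lie in a union $U$ of $O(N)$ tubes of the next widths. Then $|Ef_S(z)|\le2|Ef_{S\cap U}(z)|$. By inclusion--exclusion, $|Ef_S(z)|\lesssim_N|Ef_{\tilde S}(z)|$ for some piece $\tilde S\subset S$ in which at least one width has been divided by $K$.

Repeat this until the first alternative occurs or some width is less than $K/R$. In the latter case call the piece terminal. After $O(\kappa^{-3})$ steps we obtain
\begin{equation}\label{pieces}
|Ef|^2\lesssim\sum_{S\text{ terminal}}|Ef_S|^2+K^C\sum_S\ \sum_{(S_1,\dots,S_N)}\min_j|Ef_{S_j}|^2 .
\end{equation}
The pieces $S$ belong to $O_\kappa(1)$ partitions of the cube. The inner sum has at most $K^{2mN}=R^{O(\kappa)}$ terms.

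Fix $S$ and let $\eta_0=\min_i\eta_i\ge1/R$. Then $S$ lies in a cap $P_0$ of type $(\eta_0,1)$. The box $D=P_0^\circ$ has volume $\sim\eta_0^{-4}$ and diameter $O(\eta_0^{-1})$. So $\bar H=H*1_D/|D|$ is $\alpha$-dimensional and satisfies
$$\bar H\lesssim\eta_0^{4-\alpha}.$$
If $S$ is terminal, \eqref{lc} and Plancherel's theorem give
$$\int|Ef_S|^2H\lesssim KR^{\alpha-2}\|f_S\|_2^2\le KR^{\frac{\alpha+1}3}\|f_S\|_2^2 ,$$
since $\alpha\le\frac72$.

For the other terms, apply Lemma \ref{split} to $\bar H$ with $\vartheta=\eta_0/K$. By \eqref{lc},
$$\int\min_j|Ef_{S_j}|^2\,H\lesssim\int\min_j\big(|Ef_{S_j}|^2*w_D\big)\bar H\le\sum_j\int\big(|Ef_{S_j}|^2*w_D\big)H_j .$$
Each term on the right is an average over modulations of $f_{S_j}$. So we may apply Proposition \ref{key} to $S_j$ and $H_j$, with $\nu=H_j^{3/2}dz\lesssim\eta_0^{(4-\alpha)/2}H_j\,dz$.

By \eqref{mass}, cubes contribute $O(R^{\alpha+1})$ to $W$. Let $P$ be a cap along $b_i$ that contains a point $\xi\in S_j$. For $1/(\eta\delta)\le t\le R$, the set $P^*(t)$ is covered by $O(\delta^{-2})$ $(i,\xi,\delta t,\eta t)$-slabs. Each of the two masses in \eqref{mass} therefore acquires the factor
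$$R^{C\kappa}\,\eta_0^{\frac{4-\alpha}2}\Big(\frac\eta{\delta\eta_0}\Big)^{\frac{\alpha-3}2}.$$
Hence $P$ contributes $\lesssim R^{C\kappa}\eta_0^{7-2\alpha}R^{\alpha+1}\le R^{\alpha+1+C\kappa}$. Summing in \eqref{pieces} gives $\sigma\le\frac{\alpha+1}3+C\kappa$. This completes the proof of Theorem \ref{main2}. \qed

\section{Examples and the proof of Theorem \ref{main}}

Suppose that $x\cdot\xi+y\cdot\Q(\xi)$ is within $1/10$ of an integer for all $\xi\in\Omega$ and $(x,y)\in X$. Then $|E1_\Omega|\gtrsim|\Omega|$ on $X$.

We take $\Omega$ and $X$ to be products. Let $c$ be a small constant and $1\le N\le R^{1/2}$. A factor $a$ means $[0,ca]$ in $\Omega$ and $[0,a]$ in $X$. The factor $\{N\}$ is the $c/R$-neighbourhood of $N^{-1}\mathbb Z\cap[0,1]$. The factor $[N]$ is the $c$-neighbourhood of $N\mathbb Z\cap[0,R]$.

The mass of $X$ in an $r$-ball is bounded by a product of terms $\min\{r,a\}$ and $1+r/N$ or $1+r/N^2$. Its logarithm is convex in $\log r$ on $[1,R^{1/2}]$ and on $[R^{1/2},R]$. Let $m_0$ be the value of this product at $r=R^{1/2}$. Testing \eqref{weighted} with a multiple of $1_X$ gives
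\begin{equation}\label{test}
M(CR)\gtrsim|X||\Omega|\min\big\{1,\ R^{\alpha/2}/m_0,\ R^\alpha/|X|\big\}.
\end{equation}

\medskip
\noindent\textbf{Knapp examples.} Inequality \eqref{test} gives the following bounds.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
\Q&\Omega&X&\sigma\ge\\ \hline
{\rm(a),(b)}&R^{-\frac12}\times1\times1&R^{\frac12}\times1\times1\times R\times1&\min\{1,\frac\alpha2,\alpha-\frac12\}\\
\text{all}&R^{-1}\times1\times1&R\times1\times1\times R\times1&\min\{1,\alpha-1\}\\
{\rm(c)}&R^{-1}\times1\times1&R\times1\times1\times R\times R&\min\{2,\alpha-1\}\\
{\rm(a),(d)}&R^{-1}\times R^{-\frac12}\times1&R\times R^{\frac12}\times1\times R\times R&\min\{2,\frac\alpha2,\alpha-\frac32\}\\
{\rm(e_1)}&R^{-1}\times R^{-1}\times1&R\times R\times1\times R\times R&\min\{2,\alpha-2\}\\ \hline
\end{array}$$
In the second row we use Lemma \ref{alg}(1) to arrange that $\xi_1$ divides $Q_1$. In the fourth row, interchange $\xi_1,\xi_2$ for $(\xi_1^2,\xi_2\xi_3)$, and interchange $\xi_2,\xi_3$ for $(\xi_1\xi_2,\xi_1^2\pm\xi_3^2)$. The last row uses the coordinates $(u,w)$.

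\medskip
\noindent\textbf{Lattice examples.} These adapt the constructions of \cite{BBCRV,Du}. In class (e), Lemma \ref{alg}(3) lets us write $\Q=(Q_1(\xi_1,\xi_2),\,q(\xi_1,\xi_2)+\xi_3^2)$. Take
$$\Omega=R^{-\frac12}\times R^{-\frac12}\times\{N\},\qquad X=R^{\frac12}\times R^{\frac12}\times[N]\times R\times[N^2].$$
Then $|X||\Omega|\sim R^2N^{-2}$, $|X|\sim R^4N^{-3}$, and $m_0\sim R^2N^{-1}(1+R^{1/2}N^{-2})$. We choose $N$ as follows.
\begin{itemize}
\item For $2\le\alpha\le3$, the choice $N=R^{1-\alpha/4}$ gives $\sigma\ge\frac{3\alpha}4-1$.
\item For $3\le\alpha\le\frac72$, the choice $N=R^{1/4}$ gives $\sigma\ge\frac{2\alpha-1}4$.
\item For $\frac72\le\alpha<5$, the choice $N=R^{(5-\alpha)/6}$ gives $\sigma\ge\frac{\alpha+1}3$.
\end{itemize}

In class (b), take
$$\Omega=R^{-\frac12}\times\{N\}\times\{N\},\qquad X=R^{\frac12}\times[N]\times[N]\times R\times[N^2].$$
Then $|X||\Omega|\sim R^2N^{-2}$, $|X|\sim R^{9/2}N^{-4}$, and $m_0\sim R^2N^{-2}(1+R^{1/2}N^{-2})$.
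\begin{itemize}
\item For $\frac52\le\alpha\le4$, the choice $N=R^{(9-2\alpha)/8}$ gives $\sigma\ge\frac{2\alpha-1}4$.
\item For $4\le\alpha<5$, the choice $N=R^{(5-\alpha)/8}$ gives $\sigma\ge\frac{\alpha+3}4$.
\end{itemize}

\medskip
\noindent\textit{Proof of Theorem \ref{main}.} The examples give all the required lower bounds for $\sigma$. The upper bounds are \eqref{known}, Theorem \ref{main2}, and two further facts. In class (b), $\sigma\le\frac{\alpha+3}4$ for $\alpha>\frac95$, by \cite[Theorem 1.3(2)]{CMW}. In class (e$_1$), Theorem \ref{main2}(4) gives $\sigma(\frac72)\le\frac32$, so $\sigma\le\alpha-2$ for $\alpha\ge\frac72$ by \eqref{lip}. The theorem now follows from \eqref{dual}. \qed

\begin{remark}\label{barrier}
{\rm Let $E_0$ be the extension operator of the parabola. Let $\gamma$ be the best exponent in
$$\int_Y|E_0g|^2\les R^\gamma\|g\|_2^2,$$
where $Y\subset B^2(0,R)$ is a union of $R^{1/2}$-separated unit discs. In the first lattice example, replace $\{N\}$ by $g$ and $[N]\times[N^2]$ by $Y$. The resulting set is $3$-dimensional, so $\sigma(3)\ge1+\gamma$ in class (e).

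Any improvement of our bound $\sigma(3)\le\frac43$ would therefore give $\gamma<\frac13$. This is a problem of Mizohata--Takeuchi type. An example of Guth shows that the exponent $\frac13$ cannot be lowered using only the axioms of decoupling; see \cite[Section 7]{CIW}.}
\end{remark}

\end{document}
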